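\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\tM}{\widetilde M}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\mcr}{\operatorname{mincr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conformal Removal of Conjugate Points on Finsler Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $F$ a reversible Finsler metric on a closed oriented surface of positive genus, the problem of finding a function $\rho$ such that $\rho F$ has no conjugate points is considered. For Riemannian metrics this is solved by the uniformization theorem.

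It is shown that every $F$, in every positive genus, admits a non-zero factor $\rho\ge0$ of Sobolev class $H^1$ for which the Hamilton--Jacobi equation of $\rho F$ has a global complete integral on the universal cover. This is a weak form of the absence of conjugate points, and implies it whenever $\rho$ is smooth and positive. On the torus the factor is unique up to scale and depends on $F$ in a Lipschitz way. It follows that the area inequality of [Burago, Ivanov; Ann.~Math.~2002, \cite{BI}] is sharp in every conformal class.

For fibrewise analytic perturbations of Riemannian tori the factor is further shown to be smooth and positive. The geodesic flow of $\rho F$ is then completely integrable: all invariant tori survive, including the resonant ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Conformal classes of Finsler metrics}

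Let $M$ be a closed oriented surface of genus at least one, with universal cover $\tM$ and deck group $\Gamma$. A \emph{Finsler metric} on $M$ is a function $F:TM\to[0,\infty)$, smooth off the zero section, whose restriction to each tangent plane is a norm such that $F^2$ has positive definite Hessian. All our metrics are thus reversible. We write $F^*$ for the dual norm, and
\[
B_x=\{p\in T^*_xM:\ F^*(x,p)\le1\},\qquad A(F)=\int_M|B_x|\,dx,
\]
so that $A(F)$ is $\pi$ times the Holmes--Thompson area. The \emph{conformal class} of $F$ consists of the metrics $\rho F$, with $\rho$ a function on $M$. Passing to $\rho F$ changes the size of each $B_x$ but not its shape.

If $F$ is Riemannian, its conformal class contains a metric of constant non-positive curvature. This metric has no conjugate points, so its geodesics minimise length in $\tM$. Comparison with it underlies Loewner's systolic inequality, Katok's entropy inequality \cite{Ka} and the recent sharp bounds for areas of balls \cite{CV}. We ask what remains of this for Finsler metrics:
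\begin{center}
\emph{does every conformal class contain a metric without conjugate points?}
\end{center}
The usual approach through curvature is not available, because the flag curvature is a function of three variables and $\rho$ is a function of two.

Finsler metrics without conjugate points are abundant. Even on the torus their local structure is arbitrary \cite{Ch}, whereas the Riemannian ones are flat \cite{Ho}. They also play an extremal role for area. For $M$ a torus, let $S(F)\subset H^1(M,\R)$ be the dual unit ball of the stable norm, and let $|S(F)|$ be its area for the cup product. The results closest to our question are the following.

\begin{Theorem}\label{known}
(a) On the torus, $|S(F)|\le A(F)$, with equality if $F$ has no conjugate points \cite{BI}; for the equality see also \cite[Theorem 1.3]{CS}.

(b) If $F_0$ has Anosov geodesic flow and the marked length spectrum of $F$ is at least that of $F_0$, then $A(F)\ge A(F_0)$ \cite{CS}.
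\end{Theorem}

The proofs of these results, like that of the Finsler version of Pu's inequality \cite{Iv}, work without a distinguished metric in the conformal class and do not produce one. We know of no earlier existence result for non-Riemannian classes, apart from perturbations of negative curvature and classes built from an example. The main contribution of this article is a positive answer in the Sobolev category, which may be stated informally as follows.

\begin{Theorem}
Every Finsler metric on $M$ is conformal, by a factor of class $H^1$, to a metric which is free of conjugate points in a weak sense. On the torus this factor is unique up to a multiplicative constant.
\end{Theorem}

The weak sense is explained in Section \ref{sec:ci}, and the precise statements are Theorems \ref{exist}, \ref{regular} and \ref{stab}. We prove that the factor is smooth and positive only in the perturbative setting of Theorem \ref{smooth}. For general $F$ these two properties remain open, see Remark \ref{rem:open}.

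\subsection{Integrable geodesic flows on the torus}

The unit cotangent bundle of a flat torus is foliated by invariant Lagrangian graphs, one for each direction. Under a small perturbation KAM theory retains the Diophantine graphs, while the resonant ones typically break up. In a fixed conformal class each rational direction therefore imposes a condition, namely that a function of one variable (the length of the closed curves in that direction) be constant. Together these conditions amount to one function of two variables, which is the freedom that $\rho$ offers.

Theorem \ref{smooth} shows that this count is correct near Riemannian metrics: one conformal factor restores all the invariant graphs at once. Theorems \ref{exist} and \ref{stab} show that, in a weak sense, it stays correct for metrics arbitrarily far from Riemannian ones.

\subsection{Complete integrals}\label{sec:ci}

A classical way to show that geodesics minimise is to exhibit a one-parameter family of solutions $u_s$ of the Hamilton--Jacobi equation $F^*(x,du_s)=\rho(x)$ whose differentials sweep out all unit covectors. In the Euclidean and hyperbolic planes the Busemann functions form such a family. This formulation involves no derivative of $\rho$, and we take it as our definition. Write $\T=\R/\mathbb Z$, and call a non-zero function $\rho\ge0$ in $L^2(M)$ a \emph{factor}. Functions on $M$ are identified with their lifts to $\tM$.

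\begin{Definition}\label{def:ci}
A \emph{complete integral} for $\rho F$ is a family $(\omega_s)_{s\in\T}$ of closed $1$-forms in $L^2_{loc}(\tM)$ with the following property. For almost every $x$, the path $s\mapsto\omega_s(x)$ is continuous and runs once around the curve $\rho(x)\,\partial B_x$, in the positive sense and without turning back. When $M$ is a torus, the complete integral is \emph{periodic} if each $\omega_s$ descends to $M$.
\end{Definition}

The path is allowed to pause, and it is identically zero where $\rho(x)=0$. Cyclically ordered families of differentials were used to estimate areas in \cite{CK,BI,Iv}.

\subsection{Some convex geometry and basic notation}

We fix a background Riemannian metric of constant curvature $0$ or $-1$ on $M$. It provides the area form $dx$, and lets us regard the wedge product of two covectors as a number. For a convex body $K=-K$ in an oriented plane and a closed rectifiable curve $c$, not necessarily simple, set
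\[
|p|_K=\max_{q\in K}\,q\wedge p,\qquad \len_K(c)=\oint|dc|_K,\qquad \ar(c)=\frac12\oint c\wedge dc .
\]
If $K'$ is convex, then $\len_K(\partial K')=2V(K,K')$, where $V$ is the mixed area. It is symmetric and monotone under inclusion, and $V(K,K)=|K|$, see \cite{Sc}. We shall use the isoperimetric inequality of the Minkowski plane \cite{Bu,DP}:
\begin{equation}\label{wulff}
4|K|\,\ar(c)\le\len_K(c)^2 .
\end{equation}
Equality holds for a non-constant $c$ only if $c$ runs once around a translate of a dilate of $\partial K$, in the positive sense and without turning back.

The relative deficit of two convex bodies is
\[
\delta(K_1,K_2)=\frac{V(K_1,K_2)}{|K_1|^{1/2}|K_2|^{1/2}}-1\ \ge0 .
\]
If $h_1,h_2$ are their support functions on the unit circle, then
\[
V(K_1,K_2)-|K_1|^{1/2}|K_2|^{1/2}=\frac14\int_0^{2\pi}\big[(h_1'-h_2')^2-(h_1-h_2)^2\big]+\frac12\big(|K_1|^{1/2}-|K_2|^{1/2}\big)^2 .
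\]
Hence, for bodies lying between two fixed discs about the origin,
\begin{equation}\label{deficit}
\delta(K_1,K_2)\le C\|h_1-h_2\|_{C^1}^2 .
\end{equation}
The support function of $B_x$ is $F(x,\cdot)$.

Factors are measured with the inner product $\langle\rho,\rho'\rangle=\int_M\rho\rho'|B_x|\,dx$, so that $\|\rho\|^2=A(\rho F)$. The length of a curve is denoted by $\ell_F(\gamma)$. For a loop $s\mapsto\omega_s(x)$ we write $P_N\omega(x)$ for the closed polygon with vertices $\omega_{l/N}(x)$, $0\le l<N$.

\section{Results for surfaces of arbitrary positive genus}

We begin with existence. No smallness or curvature assumption is made on $F$.

\begin{Theorem}\label{exist}
Let $F$ be a Finsler metric on a closed oriented surface $M$ of genus at least one. Then there is a factor $\rho$ such that $\rho F$ has a complete integral. If $M$ is a torus, the complete integral can be taken periodic.
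\end{Theorem}

The factor is obtained as the length density of a weighted system of closed curves. The description of conformally extremal metrics by such densities goes back to Beurling \cite{Ah}, see also \cite{Ba} for systolic problems. There the homotopy classes of the curves are prescribed. Here we let them vary, and maximise the self-intersection number of the system relative to the area that its density defines. Inequality \eqref{wulff} bounds this ratio from above, and a filling estimate in the spirit of \cite{CS} shows that the bound is approached. In the limit \eqref{wulff} becomes an equality in almost every cotangent plane, and this produces the complete integral.

The next result shows that the factor gains a derivative, and justifies Definition \ref{def:ci}.

\begin{Theorem}\label{regular}
Suppose that $\rho F$ has a complete integral. Then:

(a) $\rho\in H^1(M)$;

(b) if $\rho$ is smooth and positive, every geodesic of $\rho F$ in $\tM$ is length minimising. In particular $\rho F$ has no conjugate points.
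\end{Theorem}

\section{Uniformization of Finsler tori}

\subsection{Main results}

In this section $M$ is a torus. For any factor $\rho$, let $S(\rho F)\subset H^1(M,\R)$ be the set of classes of closed $L^2$ forms $\omega$ with $\omega(x)\in\rho(x)B_x$ almost everywhere. This set is compact, convex and symmetric. For smooth positive $\rho$ it is the dual unit ball of the stable norm, as before.

\begin{Theorem}\label{stab}
(a) The factor of Theorem \ref{exist} satisfies $|S(\rho F)|=A(\rho F)$, and up to scale it is the only factor that does. In particular it is the only one with a periodic complete integral, and any smooth metric without conjugate points in the conformal class of $F$ is a constant multiple of $\rho F$.

(b) Let $F_1,F_2$ be Finsler metrics with dual unit balls $B^1_x,B^2_x$. Let $\rho_1,\rho_2$ be their factors, normalised by $A(\rho_iF_i)=1$, and put $\sigma_i=\rho_i|B^i_x|^{1/2}$. Then
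\begin{equation}\label{eq:stab}
\int_M(\sigma_1-\sigma_2)^2\,dx\le2\sup_{x\in M}\delta(B_x^1,B_x^2).
\end{equation}
\end{Theorem}

By \eqref{deficit}, estimate \eqref{eq:stab} is a Lipschitz bound for the map $F\mapsto\rho$ which involves no derivative of $F$ in $x$. Part (a) has the following consequence for smooth metrics.

\begin{Corollary}\label{sharp}
For every Finsler metric $F$ on the torus, the supremum of $|S(\rho F)|/A(\rho F)$ over smooth positive $\rho$ equals $1$.
\end{Corollary}

We turn to smoothness. Let $M$ be a flat torus $\R^2/\Lambda$, let $\Omega\subset\mathbb C^2$ be a tubular neighbourhood of the real unit circle, and let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\Omega$.

\begin{Theorem}\label{smooth}
There is $\eps_0=\eps_0(\Lambda,\Omega)>0$ with the following property. Let $F$ be a Finsler metric such that
\[
G(x,p)=F^*(x,p)^2-|p|^2
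\]
extends to an element of $C^\infty(M,\mathcal H)$ with $\|G\|_{C^3(M,\mathcal H)}\le\eps_0$. Then the factor $\rho$ of $F$ is smooth and positive, and $\rho F$ has no conjugate points. Moreover, the unit cotangent bundle of $\rho F$ is smoothly foliated by invariant Lagrangian graphs.
\end{Theorem}

Every Riemannian metric on the torus is conformal to a flat one, so the theorem applies to small fibrewise analytic perturbations of any Riemannian metric.

\subsection{Remarks and discussion}

\begin{Remark}\label{rem:open}[Regularity of the factor.]
Outside the range of Theorem \ref{smooth} we obtain only $\rho\in H^1(M)$ and $\rho\ge0$. We do not show that $\rho$ is continuous, and we do not exclude that it vanishes on a set of positive measure. On the torus, Theorem \ref{stab} reduces the question for smooth metrics to one of regularity: a conformal class contains a smooth metric without conjugate points if and only if this particular function is smooth and positive.
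\end{Remark}

\begin{Remark}[Higher genus.]
Uniqueness fails in genus at least two, already for Riemannian metrics, since negative curvature persists under small conformal changes. For the same reason the analogue of Theorem \ref{smooth} is immediate there, and the content of Theorem \ref{exist} lies in metrics that are far from Riemannian.
\end{Remark}

\begin{Remark}[The first order correction.]
The proof of Theorem \ref{smooth} shows that, for a suitable normalisation and $\xi\ne0$,
\[
\widehat{\rho^2}(\xi)=\widehat G\big(\xi,\xi^\perp/|\xi|\big)+O\big(\|G\|_{C^3(M,\mathcal H)}^2\big),
\]
where the hat denotes Fourier coefficients in $x$. Thus $\rho$ cancels the resonant part of the perturbation. Reversibility is needed for this, because the two resonant directions $\pm\xi^\perp$ must impose the same condition. Restoring integrability by an added term is the theme of Hamiltonian control theory \cite{Vi}. There the added term may depend on the momenta, whereas $\rho$ depends on position alone.
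\end{Remark}

\section{Proofs}

\subsection{Topological preliminaries}\label{sec:walls}

The plane $\tM$ has a circle at infinity, which for the torus is the circle of directions. Each $g\in\Gamma\setminus\{1\}$ preserves a background geodesic, its \emph{axis}. Two axes have either the same pair of ideal endpoints or disjoint pairs.

Let $i(g,g')$ be the least number of crossings between two closed curves in the free homotopy classes of $g$ and $g'$. Index the lifts of the axes by the cosets in $\Gamma/\langle g\rangle$ and $\Gamma/\langle g'\rangle$. Then $i(g,g')$ is the number of $\Gamma$-orbits of pairs of lifts whose endpoints are linked, see \cite{FHS}. We use the same symbol for closed curves, with $i=0$ for contractible ones.

It is convenient to replace curves by smoothed step functions. A \emph{wall} of class $g$ is a smooth $g$-invariant function $f:\tM\to\R$ which, outside a bounded neighbourhood of the axis, equals $0$ on one side and $1$ on the other. A \emph{system} $W$ is a finite family of walls $f_a$ of classes $g_a$, with weights $w_a>0$. We list all the translates $f_a\circ h^{-1}$, $h\in\Gamma/\langle g_a\rangle$, with their weights, as $(f_j,w_j)_{j\ge1}$. On a compact set only finitely many $df_j$ are non-zero. Define
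\[
\rho_W(x)=\frac1{|B_x|}\sum_jw_j\,|df_j(x)|_{B_x},\qquad i(W,\gamma)=\sum_aw_a\,i(g_a,\gamma),
\]
\[
Q(W)=\frac12\sum_{a,b}w_aw_b\,i(g_a,g_b).
\]
The function $\rho_W$ is continuous on $M$. For a single wall of weight one we write $\rho_f$. Note that $|df|_{B_x}\,dx$ is the $F$-length measure of the level sets of $f$, by the coarea formula.

To turn curves into walls, take vector fields $Y_1,\dots,Y_d$ which span every tangent plane, and let $\phi_h$ be the time one flow of $\sum h_iY_i$. For small $\eps$, let $\eta_\eps$ be a smooth even probability density supported in $\{|h|\le\eps\}$, and set
\[
T_\eps u=\int u\circ\phi_h\ \eta_\eps(h)\,dh .
\]
The maps $h\mapsto\phi_h(x)$ are submersions near $h=0$, so $T_\eps$ has a smooth kernel. Also $\|T_\eps\rho\|\le(1+C\eps)\|\rho\|$.

\begin{Lemma}\label{lem:mollify}
For every piecewise smooth non-contractible closed curve $\gamma$ there is a wall $f$ in its class such that, for all continuous $\rho\ge0$,
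\[
\langle\rho,\rho_f\rangle\le(1+C\eps)\,\ell_{(T_\eps\rho)F}(\gamma),\qquad\|\rho_f\|\le C_\eps\,\ell_F(\gamma).
\]
The constants do not depend on $\gamma$ or $\rho$, and $C$ does not depend on $\eps$.
\end{Lemma}

\begin{proof}
Lift $\gamma$ to a closed curve in the cylinder $\tM/\langle g\rangle$, where $g$ is its class. Let $f_0$ be its winding function. This is integer valued, equals $0$ and $1$ near the two ends, and jumps by one across the curve. Then $f=T_\eps f_0$ is a wall, and by convexity of $|\cdot|_{B_x}$,
\[
\langle\rho,\rho_f\rangle=\int_{\tM/\langle g\rangle}\rho\,|df|_{B_x}\,dx\le\int\ell_{\rho F}(\phi_{-h}\circ\gamma)\,\eta_\eps(h)\,dh .
\]
Since $\phi_{-h}^*F\le(1+C\eps)F$, the first inequality follows. For the second, take $\rho=\rho_f$ and use $\sup T_\eps\rho\le C_\eps\|\rho\|$.
\end{proof}

\subsection{A filling estimate}

We need the following theorem of de Graaf and Schrijver \cite{GS}. For a graph $\mathcal G$ embedded in $M$ and a closed curve $D$, let $\mcr(\mathcal G,D)$ be the least number of times that a curve freely homotopic to $D$, and avoiding the vertices, meets $\mathcal G$. \emph{If all vertices of $\mathcal G$ have even degree, then its edges can be partitioned into closed curves $C_1,\dots,C_m$ such that}
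\begin{equation}\label{eq:GS}
\mcr(\mathcal G,D)=\sum_{k=1}^mi(C_k,D)\qquad\text{\emph{for every closed curve} }D.
\end{equation}

The next lemma is a version of Theorem \ref{known}(b) with a system in place of $F_0$. The use of \eqref{eq:GS}, and the final chain of inequalities, come from \cite{CS}, which in turn adapts \cite{CD}. We include a direct proof.

\begin{Lemma}\label{lem:fill}
Let $F'$ be a Finsler metric and $W$ a system with $i(W,\gamma)\le\ell_{F'}(\gamma)$ for all piecewise smooth closed curves $\gamma$. Then $Q(W)\le A(F')/4$.
\end{Lemma}

\begin{proof}
All lengths, balls and geodesics in this proof refer to $F'$. Write $A=A(F')$, and let $\ell[D]$ be the least length in the free homotopy class of $D$. The Liouville measure of the unit cotangent bundle has mass $2A$. The induced transverse measure of the oriented geodesics crossing an arc of length $r$ is $4r$ (Crofton's formula).

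Fix $\eps>0$. Choose $r$ smaller than $\eps$ times the systole, and so small that balls of radius at most $3r$ are strictly convex discs whose chords are minimising. If $d(x,y)=r$, the oriented chords of the ball $\mathbb B(x,2r)$ that separate $x$ from $y$ have measure $4r$. By compactness there are finitely many such pairs $(x_\nu,y_\nu)$, with neighbourhoods $U_\nu\subset\mathbb B(x_\nu,r/4)$ of $x_\nu$ and $V_\nu$ of $y_\nu$, such that:
\begin{itemize}
\item every pair of points at distance $r$ belongs to some $U_\nu\times V_\nu$;
\item the chords of $\mathbb B(x_\nu,2r)$ separating $\overline{U_\nu}$ from $\overline{V_\nu}$, which we call \emph{$\nu$-chords}, have measure at least $4r(1-\eps)$.
\end{itemize}

Draw a geodesic segment of length $T$ with initial vector distributed according to normalised Liouville measure. Chords have length at most $4r$, so the expected number of $\nu$-chords in the segment is at least $4r(1-\eps)(T-4r)/(2A)$. Take $T$ large and apply the law of large numbers. We find $n$ segments which, for every $\nu$, together contain at least $(1-2\eps)\,2rnT/A$ chords of type $\nu$.

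Close up each segment by an arc of length at most the diameter of $M$, and perturb the resulting curves slightly into general position. For large $T$ we get a graph $\mathcal G$, with vertices of even degree, of total length at most $(1+\eps)nT$. Every path from $U_\nu$ to $V_\nu$ inside $\mathbb B(x_\nu,3r/2)$ still meets each of the perturbed $\nu$-chords.

Let $D$ be a non-contractible closed curve avoiding the vertices. Cut it into consecutive arcs, each stopped when it first reaches distance $r$ from its initial point, and one remaining arc. Suppose there are $k$ arcs of the first kind. Replacing all arcs by minimising segments gives $\ell[D]\le(k+1)r$, and so $kr\ge(1-\eps)\ell[D]$. Each of the $k$ arcs meets all the $\nu$-chords for some $\nu$. Therefore
\[
\mcr(\mathcal G,D)\ge\kappa\,\ell[D],\qquad\kappa:=(1-3\eps)\frac{2nT}A .
\]
We now use the hypothesis twice, together with \eqref{eq:GS}:
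\begin{align*}
2\kappa\,Q(W)=\kappa\sum_aw_a\,i(W,g_a)&\le\kappa\sum_aw_a\,\ell[g_a]\le\sum_aw_a\,\mcr(\mathcal G,g_a)\\
&=\sum_ki(W,C_k)\le\sum_k\ell_{F'}(C_k)\le(1+\eps)nT .
\end{align*}
Letting $\eps\to0$ proves the lemma.
\end{proof}

\subsection{Existence - proof of Theorem \ref{exist}}

The proof has three steps. Lemma \ref{lem:loop} attaches to each system a loop of closed forms. In each cotangent plane the length of this loop is controlled by $\rho_W$, while its signed area integrates to $Q(W)$. By \eqref{wulff} this gives $Q(W)\le\|\rho_W\|^2$. Lemma \ref{lem:sup} shows that the constant in this inequality cannot be lowered. We then pass to the limit along a maximising sequence, using that the signed area is a sum of wedge products of closed forms and is therefore weakly continuous.

\subsubsection{The loop of a system}

Fix a continuous function $\psi>0$ on $\tM$ with $\sum_{h\in\Gamma}\psi\circ h\le1$.

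\begin{Lemma}\label{lem:loop}
For every system $W$ there are smooth closed forms $\omega_s$ on $\tM$, $s\in\T$, depending on $s$ in a locally Lipschitz way, such that for every $x\in\tM$:

(i) the loop $\omega_\bullet(x)$ has $\len_{B_x}\le2\rho_W|B_x|$, and lies in a symmetric convex set $Z_x$ with $\len_{B_x}(\partial Z_x)=2\rho_W|B_x|$;

(ii) the function $x\mapsto\ar(\omega_\bullet(x))$ is $\Gamma$-invariant, and its integral over $M$ is $Q(W)$.

\noindent Moreover, $\int_{\tM}\psi\,|\partial_s\omega_s|_{B_x}\,dx\le C\|\rho_W\|$ for almost every $s$, with $C$ independent of $W$. If $M$ is a torus, the forms are periodic.
\end{Lemma}

\begin{proof}
For each ideal endpoint $\xi$ of one of the $f_j$, let $m(\xi)>0$ be the sum of $w_j\int\psi\,|df_j|_{B_x}dx$ over all $j$ having $\xi$ as an endpoint. Then
\[
m:=\sum_\xi m(\xi)=2\int_{\tM}\psi\,\rho_W|B_x|\,dx\le C\|\rho_W\| .
\]
Choose disjoint open arcs $I_\xi\subset\T$ of length $m(\xi)/m$, in the same cyclic order as the points $\xi$. They cover $\T$ up to a null set.

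Let $t_j:\T\to[-\frac12,\frac12]$ be the following continuous function. It rises linearly from $-\frac12$ to $\frac12$ on the arc of the endpoint at which the positively oriented ideal circle enters the side $\{f_j=1\}$. It falls linearly on the arc of the other endpoint, and is locally constant elsewhere. Set
\[
\omega_s=\sum_jw_j\,t_j(s)\,df_j .
\]
Each $t_j$ has total variation $2$, so (i) holds with $Z_x=\sum_j[-\frac12,\frac12]\,w_j\,df_j(x)$. For $s\in I_\xi$ we have $\int\psi\,|\partial_s\omega_s|_{B_x}dx\le m(\xi)/|I_\xi|=m$. On the torus all translates of a wall have the same function $t_j$, so $\omega_s$ is periodic.

For (ii), put $n_{jk}=\oint t_j\,dt_k$. Then
\[
\ar(\omega_\bullet)=\frac12\sum_{j,k}w_jw_k\,n_{jk}\,df_j\wedge df_k .
\]
If $f_j$ and $f_k$ have the same endpoints, then $t_j=\pm t_k$ and $n_{jk}=0$. Otherwise $n_{jk}=\pm1$ when the endpoints are linked, and $n_{jk}=0$ when they are not. These numbers are $\Gamma$-invariant. For a linked pair, $df_j\wedge df_k$ has compact support, and Stokes' theorem on a large disc gives $\int_{\tM}df_j\wedge df_k=n_{jk}$. The stabiliser of a linked pair in $\Gamma$ is trivial. Unfolding the integral over $M$, we obtain $\frac12\sum w_jw_k$ summed over the orbits of ordered linked pairs, and this is $Q(W)$.
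\end{proof}

By \eqref{wulff} and (i),
\begin{equation}\label{eq:pointwise}
\ar(\omega_\bullet(x))\le\rho_W(x)^2|B_x|\quad\text{for all }x,\qquad\text{hence}\qquad Q(W)\le\|\rho_W\|^2 .
\end{equation}

\subsubsection{The extremal ratio}

\begin{Lemma}\label{lem:sup}
The supremum $\lambda$ of $Q(W)/\|\rho_W\|^2$ over all systems equals $1$.
\end{Lemma}

\begin{proof}
We have $\lambda\le1$ by \eqref{eq:pointwise}, and $\lambda>0$ since there are two classes that intersect. Fix a small $\eps$, and choose $\tau>0$ with $\tau(1+C_\eps^2)\le\eps$, where $C_\eps$ is as in Lemma \ref{lem:mollify}. Take a system with $\|\rho_W\|=1$ and $Q(W)\ge\lambda-\tau^2$.

Let $\gamma$ be a non-contractible closed curve and $f$ the wall given by Lemma \ref{lem:mollify}. Add $f$ to $W$ with weight $t>0$. The definition of $\lambda$ gives
\[
\lambda-\tau^2+t\,i(W,\gamma)\le\lambda\|\rho_W+t\rho_f\|^2\le\lambda+2\lambda t\,\langle\rho_W,\rho_f\rangle+t^2C_\eps^2\,\ell_F(\gamma)^2 .
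\]
With $t=\tau/\ell_F(\gamma)$ this becomes
\[
i(W,\gamma)\le2\lambda\langle\rho_W,\rho_f\rangle+\eps\,\ell_F(\gamma)\le\ell_{F'}(\gamma),\qquad F':=\big(2\lambda(1+C\eps)T_\eps\rho_W+\eps\big)F .
\]
The metric $F'$ is smooth, does not depend on $\gamma$, and satisfies $A(F')\le(2\lambda+C'\eps)^2$ with $C'$ independent of $\eps$. Lemma \ref{lem:fill} yields $\lambda-\eps^2\le(2\lambda+C'\eps)^2/4$. As $\eps\to0$ we get $\lambda\le\lambda^2$, so $\lambda=1$.
\end{proof}

\subsubsection{Passage to the limit}

Choose systems $W_k$ with densities $\rho_k$ and loops $\omega^k$, such that $\|\rho_k\|=1$ and $Q(W_k)\to1$. We first show that the signed areas of the loops are approximated by those of inscribed polygons, uniformly in $k$.

\begin{Lemma}\label{lem:polygon}
For every $\chi\in C_c^\infty(\tM)$ there is $C_\chi$ such that for all $k$ and $N$,
\[
\Big|\int\chi\,\big[\ar(\omega^k_\bullet)-\ar(P_N\omega^k)\big]\,dx\Big|\le C_\chi N^{-1/2}.
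\]
\end{Lemma}

\begin{proof}
We drop the index $k$ from $\omega^k$. Let $U$ be a background disc containing the support of $\chi$, and let $z_s$ be the primitive of $\partial_s\omega_s$ with mean zero on $U$. The Sobolev--Poincar\'e inequality in dimension two and Lemma \ref{lem:loop} give
\[
\|z_s\|_{L^2(U)}\le C\|\partial_s\omega_s\|_{L^1(U)}\le C_U .
\]
For each of the $N$ arcs $I=[a,a+1/N]$ of the partition, put $b_I=\int_I|z_s|\,ds$. Then $\|b_I\|_{L^2(U)}\le C_U/N$, and therefore $\|\max_Ib_I\|_{L^2(U)}\le C_UN^{-1/2}$.

For $s\in I$ we have $\omega_s-\omega_a=dv_s$ with $v_s=\int_a^sz_{s'}\,ds'$, so that $|v_s|\le b_I$. Now
\[
\ar(\omega_\bullet)-\ar(P_N\omega)=\frac12\sum_I\int_Idv_s\wedge\partial_s\omega_s\,ds .
\]
Multiply by $\chi$ and integrate by parts, using that $\partial_s\omega_s$ is closed. The result is bounded in absolute value by
\[
C\int_U\big(\max_Ib_I\big)\int_\T|\partial_s\omega_s|\,ds\,dx\le C\int_U\big(\max_Ib_I\big)\,\rho_k\,dx\le C_\chi N^{-1/2}.\qedhere
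\]
\end{proof}

By Lemma \ref{lem:loop}(i) we have $|\omega_s^k|\le C\rho_k$. After passing to a subsequence, $\rho_k$ converges weakly in $L^2(M)$ to some $\rho\ge0$, and for every dyadic $s$ the forms $\omega^k_s$ converge weakly in $L^2_{loc}$ to a closed form $\omega_s$. From now on $N$ is a power of two.

The two quantities on the left below are convex functions of the vertices. For the second, note that it is an integral of the support function of the convex hull against a positive measure. By Mazur's lemma, the bounds of Lemma \ref{lem:loop}(i) therefore pass to the limit: almost everywhere, and for all $N$,
\begin{align}
\len_{B_x}(P_N\omega)&\le2\rho|B_x|,\label{eq:len1}\\
\len_{B_x}\big(\partial\conv\{\pm\omega_{l/N}:\ 0\le l<N\}\big)&\le2\rho|B_x|.\label{eq:len2}
\end{align}

The primitives of the $\omega^k_s$, suitably normalised, converge strongly in $L^2_{loc}$ by Rellich's theorem. After an integration by parts this gives $\int\chi\,\omega^k_s\wedge\omega^k_{s'}\to\int\chi\,\omega_s\wedge\omega_{s'}$. Furthermore, the function $\rho_k^2|B_x|-\ar(\omega^k_\bullet)$ is non-negative by \eqref{eq:pointwise}, and its integral over $M$ is $1-Q(W_k)\to0$. Combining these facts with Lemma \ref{lem:polygon}, we find for $\chi\ge0$
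\begin{align*}
\int\chi\rho^2|B_x|\,dx\le\limsup_k\int\chi\rho_k^2|B_x|\,dx&\le\int\chi\,\ar(P_N\omega)\,dx+C_\chi N^{-1/2}\\
&\le\int\chi\rho^2|B_x|\,dx+C_\chi N^{-1/2}.
\end{align*}
The last step holds because $\ar(P_N\omega)\le\rho^2|B_x|$, by \eqref{wulff} and \eqref{eq:len1}.

Let $N\to\infty$. Taking $\chi$ with $\sum_h\chi\circ h=1$ shows that $\|\rho\|=1$, so $\rho$ is a factor. We also see that $\ar(P_N\omega)\to\rho^2|B_x|$ in $L^1_{loc}$, and hence almost everywhere along a subsequence.

Fix a point $x$ at which this convergence and \eqref{eq:len1}--\eqref{eq:len2} hold. If $\rho(x)=0$, then all the $\omega_s(x)$ vanish by \eqref{eq:len2}. Suppose that $\rho(x)>0$. By \eqref{eq:len1}, the map $s\mapsto\omega_s(x)$ has bounded variation on the dyadic numbers. Bridging its jumps by straight segments gives a closed rectifiable curve $c$ with $\len_{B_x}(c)\le2\rho|B_x|$. The polygons $P_N\omega(x)$ converge to $c$ uniformly in the arclength parametrisation, with bounded lengths, so $\ar(c)=\rho^2|B_x|$.

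Thus equality holds in \eqref{wulff}, and $c$ runs once around $\beta+\rho(x)\,\partial B_x$ for some covector $\beta$. This curve contains no segment, so there were no jumps, and $s\mapsto\omega_s(x)$ extends continuously to $\T$. The convex hull of $c\cup(-c)$ is $\rho B_x+[-\beta,\beta]$, whose boundary has length $2\rho|B_x|+4|\beta|_{B_x}$. By \eqref{eq:len2}, $\beta=0$.

For non-dyadic $s$, the form $\omega_s$ so defined is a dominated limit of closed forms, and is therefore closed. Hence $(\omega_s)_{s\in\T}$ is a complete integral for $\rho F$. On the torus it is periodic, since the $\omega^k_s$ are. Theorem \ref{exist} is proved. \qed

\subsection{Regularity and minimality - proof of Theorem \ref{regular}}

Both parts follow from one inequality, which plays the role that Mukhometov's estimate \cite{Mu} has in boundary rigidity.

\begin{Lemma}[Comparison]\label{lem:compare}
Let $(\omega_s)$ be a complete integral for $\rho F$, let $U\subset\tM$ be a disc, and let $(K_x)_{x\in U}$ be a measurable family of symmetric compact convex sets. Suppose that for each $s$ there is $z_s\in H_0^1(U)$ with $\omega_s+dz_s\in K_x$ almost everywhere in $U$. Then
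\[
\int_U\rho^2|B_x|\,dx\le\int_U\rho\,V(K_x,B_x)\,dx .
\]
\end{Lemma}

\begin{proof}
Write $\omega_l,z_l$ for the values at $s=l/N$. The forms $\omega_{l+1}-\omega_l$ are closed, so
\[
2\int_U\ar(P_N\omega)=\int_U\sum_l(\omega_l+dz_l)\wedge(\omega_{l+1}-\omega_l)\le\int_U\len_{K_x}(P_N\omega)\le2\int_U\rho\,V(K_x,B_x).
\]
The last step holds because $P_N\omega(x)$ is a convex polygon inscribed in $\rho B_x$. Let $N\to\infty$ and use dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(a)]
Let $\phi_t$ be the flow of a smooth vector field with compact support in a disc $U$, and let $B^t_x$ be the dual unit ball of $\phi_t^*F$. If $\omega_s=du_s$, then $\phi_t^*\omega_s=\omega_s+d(u_s\circ\phi_t-u_s)$, and this form takes values in $(\rho\circ\phi_t)B^t_x$. Put
\[
\sigma=\rho\,|B_x|^{1/2},\qquad\sigma_t=(\rho\circ\phi_t)\,|B^t_x|^{1/2}=(\sigma\circ\phi_t)(\operatorname{Jac}\phi_t)^{1/2}.
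\]
These functions have the same norm in $L^2(U)$. By \eqref{deficit}, $\delta(B^t_x,B_x)\le Ct^2$. Lemma \ref{lem:compare} therefore gives
\[
\int_U\sigma^2\le(1+Ct^2)\int_U\sigma\sigma_t,\qquad\text{so that}\qquad\int_U(\sigma_t-\sigma)^2\le2Ct^2\int_U\sigma^2 .
\]
Hence $\|\sigma\circ\phi_t-\sigma\|_{L^2(U)}=O(t)$. Choosing vector fields that agree with the coordinate fields on a smaller disc, we see that the difference quotients of $\sigma$ are locally bounded in $L^2$. So $\sigma\in H^1(M)$, and the same holds for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(b)]
Replacing $F$ by $\rho F$, we may assume $\rho=1$. Suppose that some geodesic segment in $\tM$ is not minimising. Let $2T$ be its length and $v_0$ its tangent vector at the midpoint.

We use a perturbation argument as in \cite{Iv}. Set $F_1=(1-t\varphi)F$ on $\tM$, where $\varphi\ge0$ is smooth, even and homogeneous of degree zero, is positive at $v_0$, and is supported in a small neighbourhood of the directions $\pm v_0$. If this neighbourhood and $t>0$ are small enough, then $F_1$ is a Finsler metric. By continuity, no $F_1$-geodesic of length $2T$ whose tangent at the midpoint lies in the support of $\varphi$ is minimising.

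Let $U$ be a disc containing all points within distance $2T+1$ of the footpoint of $v_0$. An $F_1$-minimiser between two points outside $U$ is then never tangent to the support of $\varphi$. Consequently $d_{F_1}=d_F$ on $\tM\setminus U$.

A primitive $u_s$ of $\omega_s$ is $1$-Lipschitz for $d_F$. Its restriction to $\tM\setminus U$ is thus $1$-Lipschitz for $d_{F_1}$, and extends to a $1$-Lipschitz function for $d_{F_1}$ on all of $\tM$. So Lemma \ref{lem:compare} applies with $K_x$ the dual unit ball of $F_1$, and gives $\int_U|B_x|\le\int_UV(K_x,B_x)$. But $K_x\subset B_x$, and $V(K_x,B_x)<|B_x|$ on the non-empty open set where $K_x\ne B_x$. This is a contradiction.
\end{proof}

\subsection{Stability estimate - proofs of Theorem \ref{stab} and Corollary \ref{sharp}}

\begin{Lemma}\label{lem:torus}
Let $M$ be a torus and suppose that $\rho_1F_1$ has a periodic complete integral. Then $|S(\rho_1F_1)|\ge A(\rho_1F_1)$. Moreover, for every Finsler metric $F_2$ and every factor $\rho_2$,
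\begin{equation}\label{eq:key}
A(\rho_1F_1)^{1/2}\,|S(\rho_2F_2)|^{1/2}\le\int_M\rho_1\rho_2\,V(B^1_x,B^2_x)\,dx .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\omega_l$ be the form at $s=l/N$, let $c_l$ be its cohomology class, and let $\Pi_N$ be the closed polygon with vertices $c_l$. The cup product is $c_l\wedge c_m=\int_M\omega_l\wedge\omega_m$. Hence
\begin{equation}\label{eq:classes}
\ar(\Pi_N)=\int_M\ar(P_N\omega)\,dx\longrightarrow A(\rho_1F_1)\qquad(N\to\infty).
\end{equation}

For $k<l<m$, the triangle $(\omega_k(x),\omega_l(x),\omega_m(x))$ has non-negative signed area for almost every $x$. By integration, so does $(c_k,c_l,c_m)$. It follows that the triangles $(c_0,c_l,c_{l+1})$ have disjoint interiors: if the $l$-th is non-degenerate, the line through $c_0$ and $c_l$ separates it from all the earlier ones. These triangles lie in $S(\rho_1F_1)$, and their areas add up to $\ar(\Pi_N)$. With \eqref{eq:classes} this proves the first claim.

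Put $S_2=S(\rho_2F_2)$; we may assume $|S_2|>0$. For each $l$ choose a closed form $\omega'_l$ with values in $\rho_2B^2_x$ whose class maximises $c\wedge(c_{l+1}-c_l)$ over $c\in S_2$. Then
\[
\len_{S_2}(\Pi_N)=\sum_l\int_M\omega'_l\wedge(\omega_{l+1}-\omega_l)\le\int_M\rho_2\,\len_{B^2_x}(P_N\omega)\,dx\le2\int_M\rho_1\rho_2\,V(B^1_x,B^2_x)\,dx .
\]
Now apply \eqref{wulff} to the curve $\Pi_N$ and the body $S_2$, and use \eqref{eq:classes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Let $\rho$ be given by Theorem \ref{exist}, and let $\rho_2$ be any factor. Inequality \eqref{eq:key} with $F_1=F_2=F$ reads
\begin{equation}\label{eq:CS}
\|\rho\|\,|S(\rho_2F)|^{1/2}\le\langle\rho,\rho_2\rangle\le\|\rho\|\,\|\rho_2\| .
\end{equation}
So $|S(\rho_2F)|\le A(\rho_2F)$, and equality forces $\rho_2$ to be proportional to $\rho$. Equality does hold when $\rho_2F$ has a periodic complete integral, by Lemma \ref{lem:torus}. It also holds when $\rho_2F$ is smooth and has no conjugate points, by Theorem \ref{known}(a). This proves (a).

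For (b), we have $|S(\rho_2F_2)|=1$ by (a), so \eqref{eq:key} gives $1\le\int\sigma_1\sigma_2\,(1+\delta(B^1_x,B^2_x))\,dx$. Since $\int\sigma_i^2=1$,
\[
\int_M(\sigma_1-\sigma_2)^2=2-2\int_M\sigma_1\sigma_2\le2\int_M\sigma_1\sigma_2\,\delta(B^1_x,B^2_x)\le2\sup_x\delta(B^1_x,B^2_x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The ratio is at most $1$ by \eqref{eq:CS}. Let $\rho$ be the factor of $F$, and let $\eta_\eps$ be a mollifier at scale $\eps$ on the flat torus. If a closed form $\omega$ takes values in $\rho B_x$, then $\omega*\eta_\eps$ is cohomologous to it and takes values in $\rho_\eps B_x$, where
\[
\rho_\eps=(1+C\eps)\,\rho*\eta_\eps+\eps .
\]
The function $\rho_\eps$ is smooth and positive, and $S(\rho_\eps F)\supset S(\rho F)$. Finally $A(\rho_\eps F)\to A(\rho F)=|S(\rho F)|$ as $\eps\to0$.
\end{proof}

\subsection{Smoothness near Riemannian metrics - proof of Theorem \ref{smooth}}

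Write $e(\theta)=(\cos\theta,\sin\theta)$. We look for a complete integral $\omega_\theta=e(\theta)+\eta(x,\theta)$ and a factor $\rho=(1+q(x))^{1/2}$. The Hamilton--Jacobi equation $F^*(x,\omega_\theta)=\rho$ becomes
\begin{equation}\label{eq:HJ}
2\,e\cdot\eta-q=-\eta\cdot\eta-G(x,e+\eta).
\end{equation}
Solving the linear part requires a division by $\xi\cdot e(\theta)$. We treat all directions at once, as functions holomorphic in $\theta$, and then this division loses no derivative.

\subsubsection{Function spaces}

Choose $r,\kappa>0$ so that the closed polydisc of radius $2\kappa$ about $e(\theta)$ lies in $\Omega$ whenever $|\operatorname{Im}\theta|\le r$. Let $\mathcal A$ be the real Banach algebra of series
\[
f(x,\theta)=\sum_\xi f_\xi(\theta)\,e^{i\xi\cdot x},\qquad\|f\|_{\mathcal A}=\sum_\xi\ \sup_{|\operatorname{Im}\theta|\le r}|f_\xi(\theta)|<\infty .
\]
Here $\xi$ runs over the dual lattice of $\Lambda$. The $f_\xi$ are $2\pi$-periodic, continuous on the closed strip and holomorphic inside it, and $f$ is real for real $\theta$. Let $\mathcal Y\subset\mathcal A$ consist of the elements that are $\pi$-periodic in $\theta$.

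Let $\mathcal X$ be the Banach space of pairs $(\eta,q)\in\mathcal A^2\times\mathcal A$ such that:
\begin{itemize}
\item $q$ is independent of $\theta$, and $q_0=0$;
\item $\eta(x,\theta+\pi)=-\eta(x,\theta)$;
\item $\eta_0(\theta)$ is a multiple of $e(\theta)$, and $\eta_\xi(\theta)$ is a multiple of $\xi$ for $\xi\ne0$.
\end{itemize}
The last condition makes $\eta(\cdot,\theta)$ a closed form.

\begin{Lemma}\label{lem:linear}
The map $L(\eta,q)=2\,e\cdot\eta-q$ is an isomorphism from $\mathcal X$ onto $\mathcal Y$.
\end{Lemma}

\begin{proof}
The map is clearly bounded. For $\xi\ne0$ write $\xi\cdot e(\theta)=|\xi|\sin(\theta-\theta_\xi)$, with $\theta_\xi$ real. Given $g\in\mathcal Y$, the equation $L(\eta,q)=g$ forces
\[
\eta_0=\tfrac12g_0\,e,\qquad q_\xi=-g_\xi(\theta_\xi),\qquad\eta_\xi(\theta)=\frac\xi{|\xi|}\ \frac{g_\xi(\theta)-g_\xi(\theta_\xi)}{2\sin(\theta-\theta_\xi)} .
\]
The denominator has simple zeros at the points of $\theta_\xi+\pi\mathbb Z$ and no others. The numerator vanishes there, because $g_\xi$ is $\pi$-periodic. So $\eta_\xi$ is holomorphic in the strip, and it changes sign under $\theta\mapsto\theta+\pi$. On the lines $|\operatorname{Im}\theta|=r$ we have $|\sin(\theta-\theta_\xi)|\ge\sinh r$. The maximum principle gives
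\[
\sup|\eta_\xi|\le\frac{\sup|g_\xi|}{\sinh r}.
\]
Summing over $\xi$, we see that these formulas define a bounded inverse of $L$.
\end{proof}

\subsubsection{Solution of the non-linear equation}

Let $\mathcal W$ be the Banach space of functions $G:M\to\mathcal H$ that are even in $p$, real for real $p$, and satisfy $\|G\|_{\mathcal W}=\sum_\xi\|\widehat G(\xi)\|_{\mathcal H}<\infty$. Since $\sum_{\xi\ne0}|\xi|^{-3}<\infty$, we have $\|G\|_{\mathcal W}\le C\|G\|_{C^3(M,\mathcal H)}$. Expand
\[
G(x,e(\theta)+\eta)=\sum_\alpha G_\alpha(x,\theta)\,\eta^\alpha .
\]
Cauchy's estimates give $\|G_\alpha\|_{\mathcal A}\le(2\kappa)^{-|\alpha|}\|G\|_{\mathcal W}$. Hence the right hand side of \eqref{eq:HJ} is an analytic function of $(G,\eta)$ as long as both components of $\eta$ have norm less than $\kappa$. It takes values in $\mathcal Y$, because $G$ is even in $p$. At $G=0$, $\eta=0$ it vanishes, together with its derivative in $\eta$.

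By Lemma \ref{lem:linear} and the implicit function theorem, for $\|G\|_{\mathcal W}$ small equation \eqref{eq:HJ} has a unique small solution $(\eta,q)\in\mathcal X$. This solution depends smoothly on $G$.

By uniqueness, the solution for $G(\cdot+h)$ is $(\eta,q)(\cdot+h)$. As $G\in C^\infty(M,\mathcal H)$, the map $h\mapsto G(\cdot+h)$ is smooth with values in $\mathcal W$. So $h\mapsto(\eta,q)(\cdot+h)$ is smooth with values in $\mathcal X$, which implies that $\eta$ and $q$ are smooth functions of $(x,\theta)$.

For small $\eps_0$ the function $\rho=(1+q)^{1/2}$ is smooth and positive. By Cauchy's estimates, for each $x$ the real curve $\theta\mapsto\omega_\theta(x)$ is $C^1$-close to the unit circle. It lies on $\rho(x)\,\partial B_x$ by \eqref{eq:HJ}, and so it parametrises that curve diffeomorphically.

Thus $(\omega_\theta)$ is a smooth periodic complete integral. By Theorem \ref{stab}(a), $\rho$ is the factor of $F$, and by Theorem \ref{regular}(b) the metric $\rho F$ has no conjugate points. The graphs of the $\omega_\theta$ foliate the unit cotangent bundle of $\rho F$. They are Lagrangian and lie in one energy level, so they are invariant under the geodesic flow. \qed

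\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, New York, 1973.

\bibitem{Ba} C. Bavard, In\'egalit\'es isosystoliques conformes, \emph{Comment. Math. Helv.} 67 (1992), 146--166.

\bibitem{BI} D. Burago and S. Ivanov, On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume, \emph{Ann. of Math.} 156 (2002), 891--914.

\bibitem{Bu} H. Busemann, The isoperimetric problem in the Minkowski plane, \emph{Amer. J. Math.} 69 (1947), 863--871.

\bibitem{Ch} D. Chen, On total flexibility of local structures of Finsler tori without conjugate points, \emph{J. Topol. Anal.} 11 (2019).

\bibitem{CV} O. Chodosh and N. Vikman, Macroscopic scalar curvature bounds on surfaces, arXiv:2609.00186.

\bibitem{CS} M. Cossarini and S. Sabourau, Marked length spectrum and area of surfaces with Anosov geodesic flow, arXiv:2610.32489.

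\bibitem{CD} C.~B. Croke and N.~S. Dairbekov, Lengths and volumes in Riemannian manifolds, \emph{Duke Math. J.} 125 (2004), 1--14.

\bibitem{CK} C.~B. Croke and B. Kleiner, On tori without conjugate points, \emph{Invent. Math.} 120 (1995), 241--257.

\bibitem{DP} B. Dacorogna and C.-E. Pfister, Wulff theorem and best constant in Sobolev inequality, \emph{J. Math. Pures Appl.} 71 (1992), 97--118.

\bibitem{FHS} M. Freedman, J. Hass and P. Scott, Closed geodesics on surfaces, \emph{Bull. London Math. Soc.} 14 (1982), 385--391.

\bibitem{GS} M. de Graaf and A. Schrijver, Decomposition of graphs on surfaces, \emph{J. Combin. Theory Ser. B} 70 (1997), 157--165.

\bibitem{Ho} E. Hopf, Closed surfaces without conjugate points, \emph{Proc. Nat. Acad. Sci. U.S.A.} 34 (1948), 47--51.

\bibitem{Iv} S. Ivanov, Filling minimality of Finslerian 2-discs, \emph{Proc. Steklov Inst. Math.} 273 (2011), 176--190.

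\bibitem{Ka} A. Katok, Entropy and closed geodesics, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 339--365.

\bibitem{Mu} R.~G. Mukhometov, The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry, \emph{Dokl. Akad. Nauk SSSR} 232 (1977), 32--35.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Vi} M. Vittot, Perturbation theory and control in classical or quantum mechanics by an inversion formula, \emph{J. Phys. A} 37 (2004), 6337--6357.

\end{thebibliography}

\end{document}
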